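\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\fR}{\mathfrak R}
\newcommand{\Uni}{\mathrm{wIndSys}^{\mathrm{uni}}}
\newcommand{\Br}{\operatorname{Br}}
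\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\arr}{\rightsquigarrow}

\begin{document}
\title{Bricks and the classification of unital weak indexing systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the unital weak indexing systems of every atomic orbital category in terms of an explicit directed graph, whose vertices we call \emph{bricks}. For a finite group $G$, the systems are in bijection with the independent sets of this graph, which can be read off from tables of marks. The same description applies to each fiber of the transfer-fold fibration. This extends Stewart's classification from $C_{p^n}$ to all finite groups, and it puts her sparse generation theorem in optimal form.

We deduce closed formulas for the number of unital weak indexing systems of $C_{p^n}$, $C_{pq}$ and $C_p\times C_p$. We also determine exactly which color and unit families force a weak indexing system to be finitely generated.
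\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a finite group. Blumberg and Hill introduced $\mathcal N_\infty$-operads to describe equivariant commutative multiplications carrying only some norms \cite{BH}. These operads are classified by indexing systems \cite{BH,BP,GW,Rub1}, or equivalently by transfer systems \cite{BBR,Rub2}, so their study is a matter of finite combinatorics.

Some natural operads, such as the little disks in a representation with no nonzero fixed vector, have no $G$-fixed binary operation. Their arities form only a \emph{unital weak indexing system}. This notion appears in \cite{BP}, and its combinatorics was developed by Stewart \cite{Ste}. She proved that such a system is determined by its \emph{sparse} members, and she classified the systems for $G=C_{p^n}$. For other groups, her description asks one to test each collection of sparse sets for closure under iterated indexed coproducts. In \cite[\S3.4]{Ste} she asks for a combinatorial classification over general finite groups, for a closed form for the count over $C_{p^n}$, and for the right adjoint of the fold map family.

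In this paper we answer these three questions. The method is to describe a system by the arities which admit only constant maps to its members.

\subsection{Orbital categories and weak indexing systems}
We recall the setting of \cite[\S\S1.1--1.2]{Ste}. Let $\cT$ be a small category and $\FF_\cT$ its finite coproduct completion. The objects of $\cT$ are called \emph{orbits}. We say that $\cT$ is \emph{orbital} if $\FF_\cT$ has pullbacks, and \emph{atomic} if in addition every split epimorphism of $\cT$ is invertible.

For $V\in\cT$, a \emph{$V$-set} is a map $S\to V$ in $\FF_\cT$. The terminal and empty $V$-sets are $*_V$ and $\emptyset_V$, and restriction $\Res_U$ is pullback along a map of orbits $U\to V$. An \emph{arity} is a $V$-set for some $V$, taken up to isomorphism of arrows. If $S\to T$ is a map of $V$-sets and $U$ is an orbit of $T$, the \emph{fiber} $S_U$ is the summand of $S$ lying over $U$, regarded as a $U$-set.

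\begin{definition}
A \emph{weak indexing system} is a restriction-stable set $I$ of arities such that
\begin{enumerate}[label=(\alph*)]
\item $*_V\in I$ whenever $I$ contains some $V$-set, and
\item if the target and all fibers of a map of $V$-sets $S\to T$ lie in $I$, then $S\in I$.
\end{enumerate}
Its \emph{color}, \emph{unit} and \emph{fold map families} are
\[
c(I)=\{V\mid *_V\in I\},\qquad \upsilon(I)=\{V\mid \emptyset_V\in I\},\qquad \nabla(I)=\{V\mid 2\cdot *_V\in I\}.
\]
It is \emph{unital} if $\upsilon(I)=\cT$. We write $\Uni_\cT$ for the lattice of unital weak indexing systems, and $\gen X$ for the least one containing a set $X$ of arities.
\end{definition}

Condition (b) is closure under self-indexed coproducts. For the orbit category $\cT=\cO_G$, an arity is a finite $H$-set for some $H\le G$, up to isomorphism and conjugation.

\subsection{Bricks and the classification}
Call a map of $V$-sets \emph{constant} if it factors through $*_V$.

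\begin{definition}
A \emph{brick} is a $V$-set, other than $\emptyset_V$ and $*_V$, each of whose endomorphisms is constant or invertible.

For a nonempty $U$-set $B$ and a $V$-set $S$, write $B\arr S$ if there are a map $U\to V$ and a nonconstant map of $U$-sets $B\to\Res_U S$. Otherwise write $B\perp S$. The \emph{brick graph} $\Gamma_\cT$ is the directed graph whose vertices are the bricks and whose arrows are given by $\arr$.
\end{definition}

Every vertex carries a loop, coming from its identity map.

\begin{example}\label{ex:group}
By Lemma~\ref{lem:bricks}, the bricks for $\cT=\cO_G$ are
\begin{enumerate}
\item the $H$-sets $*_H\sqcup H/K$ with $K\le H$, and
\item the $H$-sets $H/K_1\sqcup\dots\sqcup H/K_r$, where $r\ge1$ and the $K_i$ are proper subgroups of $H$, none subconjugate in $H$ to another.
\end{enumerate}
Let $B=\coprod_iH/K_i$ be nonempty and let $S$ be an $L$-set. Comparing the number of all maps with the number of constant maps gives
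\begin{equation}\label{eq:marks}
B\arr S\quad\iff\quad \prod_i\bigl|S^{K_i^g}\bigr|>\bigl|S^{H^g}\bigr|\ \text{ for some $g\in G$ with $H^g\le L$}.
\end{equation}
\end{example}

In a directed graph $\Gamma$, a set of vertices is \emph{closed} if, for some set of vertices $Y$, it consists of all vertices receiving no arrow from $Y$. The closed sets form a lattice $\cL(\Gamma)$ under inclusion. The \emph{closure} of a set of vertices is the least closed set containing it.

A brick of the slice $\cT_{/V}$ is a brick $B\to U$ of $\cT$ together with a map $U\to V$. For a set $X$ of bricks of $\cT$, let $X_V$ be its preimage in $\Gamma_{\cT_{/V}}$. We call $X$ \emph{locally closed} if each $X_V$ contains the closures of its finite subsets.

We call $\cT$ \emph{Artinian} if no infinite sequence $\cdots\to V_1\to V_0$ of non-isomorphisms admits a cone in $\cT$. Examples are $\cO_G$ and the category of finite orbits of a profinite group.

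\begin{maintheorem}\label{thm:A}
Let $\cT$ be an atomic orbital category. Sending $I$ to its set of bricks $\Br(I)$ is an isomorphism from $\Uni_\cT$ to the poset of locally closed sets of bricks. If $\cT$ is Artinian, these are exactly the closed sets, so that
\[
\Uni_\cT\simeq\cL(\Gamma_\cT).
\]
\end{maintheorem}

For finite $\cT$ we can dispense with closure conditions altogether. A set of vertices is \emph{independent} if there is no arrow between two distinct members. For $I\le J$ in $\Uni_\cT$, let $\Gamma[I,J]\subset\Gamma_\cT$ be the induced subgraph on the bricks $B\in J$ such that $B\perp S$ for all $S\in I$.

\begin{maintheorem}\label{thm:B}
Let $\cT$ be a finite orbital category, and let $N$ be its number of bricks.
\begin{enumerate}
\item The map $A\mapsto\gen A$ is a bijection from the independent sets of $\Gamma_\cT$ to $\Uni_\cT$.
\item Every interval $[I,J]$ of $\Uni_\cT$ is isomorphic to $\cL(\Gamma[I,J])$, and $A\mapsto I\vee\gen A$ is a bijection from the independent sets of $\Gamma[I,J]$ to $[I,J]$.
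\item The lattice $\Uni_\cT$ is semidistributive of length $N$. It has exactly $N$ join-irreducibles, the systems $\gen B$, and exactly $N$ meet-irreducibles, the systems $\{S\mid B\perp S\}$, where $B$ runs over the bricks.
\end{enumerate}
\end{maintheorem}

The sparse $V$-sets of \cite{Ste} are those of the form $\varepsilon\cdot *_V\sqcup U_1\sqcup\dots\sqcup U_r$ with $\varepsilon\in\{0,1\}$ and no maps $U_i\to U_j$ over $V$ for $i\ne j$. Every brick is sparse, so Theorem~\ref{thm:A} both shrinks Stewart's list of test arities and identifies which subsets of the list occur. For finite $\cT$ the new list is as short as possible, since fewer than $N$ arities cannot distinguish the members of a chain of length $N$.

\begin{remark}
Stewart's theorem also covers the \emph{almost essentially unital} systems. By \cite[\S1.2]{Ste}, these are the systems whose nonterminal members all lie over $\upsilon(I)$. Such a system amounts to a pair of families $\upsilon(I)\subset c(I)$ and a unital system for the atomic orbital category $\upsilon(I)$. Hence Theorem~\ref{thm:A} classifies them too.
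\end{remark}

\subsection{Finite groups and transfer systems}
A unital system $I$ for $G$ has a transfer system $\fR(I)$, in which $K\to H$ if and only if $H/K\in I$. The fibers of $(\fR,\nabla)$ are described in \cite[\S3.3]{Ste} for $G=C_{p^n}$. We describe them in general in Section~\ref{sec:fibers}.

\begin{maincorollary}\label{cor:C}
Let $G$ be a finite group, $R$ a transfer system and $\cF$ a family of subgroups. The fiber of $(\fR,\nabla)$ over $(R,\cF)$ is nonempty if and only if $K\cap K^h\in\cF$ whenever $K\to H$ is in $R$ and $h\in H-K$.

In that case the fiber is isomorphic to $\cL(\Gamma(R,\cF))$, and it is in bijection with the independent sets of $\Gamma(R,\cF)$. Here $\Gamma(R,\cF)$ is the induced subgraph on the bricks $B$, over subgroups $H\notin\cF$, such that
\begin{enumerate}
\item $H_x\to H$ is in $R$ for the stabilizer $H_x$ of every $x\in B$;
\item $|B^K|\le1$ for all $K\le H$ with $K\notin\cF$; and
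\item $B\perp L/K$ for all $K\to L$ in $R$.
\end{enumerate}
\end{maincorollary}

To state our counts, let $M_j=2,3,6,20,168,\dots$ $(j\ge0)$ be the Dedekind numbers, which count antichains of subsets of a $j$-element set. Put
\[
\Pi(\ell,r)=\frac1{\ell+r+1}\binom{\ell+r+1}{\ell}\binom{\ell+r+1}{r}.
\]

\begin{maincorollary}\label{cor:D}
Let $p$ and $q$ be distinct primes.
\begin{enumerate}
\item Let $w_n=|\Uni_{C_{p^n}}|$. The series $W=1+\sum_{n\ge0}w_nx^{n+1}$ satisfies
\[
W=(1+xW)(1+yW),\qquad y=\tfrac12\bigl(1-\sqrt{1-4x}\bigr).
\]
Explicitly,
\[
w_n=1+\sum_{1\le r\le d\le n+1}\frac rd\binom{2d-r-1}{d-1}\Pi(n+1-d,r),
\]
and the sequence begins $2,6,21,79,310,1251,5151$.
\item If $G$ is abelian of order $p^2$ or $pq$ and has $k$ subgroups of prime order, then
\[
|\Uni_G|=2\sum_{j=0}^k\binom kj2^{k-j}(M_j-1)+5^k+k(3^{k-1}+2^{k-1})+2^{k+1}+k+1.
\]
This is $80$ for $C_{pq}$, $346$ for $C_2\times C_2$, and $1840$ for $C_3\times C_3$.
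\item If a finite group $G$ has $s$ subgroups and $N$ bricks, then $N/(2s^2)\le\log_2|\Uni_G|\le N$. If $G$ is cyclic and its order is a product of $n$ distinct primes, then
\[
\log_2\log_2|\Uni_G|\sim\binom n{\lfloor n/2\rfloor}\qquad(n\to\infty).
\]
\end{enumerate}
\end{maincorollary}

The values $6$ and $21$ agree with the Hasse diagrams in \cite{Ste}.

It is natural to ask whether a finite description survives without unitality. Call a weak indexing system \emph{finitely generated} if it is the least one containing some finite set of arities. We do not classify the nonunital systems, but we locate exactly where finite generation ends.

\begin{maintheorem}\label{thm:E}
Let $\cU\subset\cC$ be families of subgroups of a finite group. Consider the weak indexing systems $I$ with $c(I)=\cC$ and $\upsilon(I)=\cU$.
\begin{enumerate}
\item If $\cU=\cC$, there are finitely many, all finitely generated.
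\item If $\cC-\cU$ is nonempty and contains no pair $K<H$, there are countably infinitely many, all finitely generated.
\item Otherwise there are $2^{\aleph_0}$, of which only countably many are finitely generated.
\end{enumerate}
In particular, every nontrivial finite group has uncountably many weak indexing systems.
\end{maintheorem}

\subsection{Why bricks?}
The name and the shape of Theorem~\ref{thm:B} come from representation theory, where lattices of torsion classes are controlled by bricks and by sets of pairwise orthogonal bricks \cite{Asai,DIRRT}. Letting constant maps play the role of zero maps is an old idea from the theory of connectednesses and disconnectednesses \cite{AW}. The lattices $\cL(\Gamma)$ of acyclic graphs are Markowsky's extremal lattices \cite{Mar}, and Thomas and Williams related them to independent sets \cite{TW}. Our greedy construction in Section~\ref{sec:indep} is modeled on theirs.

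Apart from \cite{Ste}, the closest work concerns transfer systems. Franchere, Ormsby, Osorno, Qin and Waugh characterized transfer systems on a finite lattice by lifting properties \cite{FOOQW}. Luo and Rognerud \cite{LR} developed the analogy with torsion classes. They put the transfer systems on a finite lattice in bijection with the cliques of a graph, and they proved that $G$-transfer systems form a semidistributive trim lattice. Balchin and Spitz described that lattice through its irreducible elements \cite{BS}.

These works involve only transitive arities, which do not determine a weak indexing system. What we add is the identification of the intransitive arities that are needed, together with a separation theorem for them (Proposition~\ref{prop:sep}).

\subsection{Notation and conventions}
A category is \emph{finite} if it is equivalent to one with finitely many morphisms. We shorten ``unital weak indexing system'' to \emph{unital system}. Intersections and directed unions of unital systems are unital systems.

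A \emph{fixed point} of a $V$-set is a summand isomorphic to $*_V$. The \emph{image} of a map of $V$-sets is the sum of the orbits of the target with nonempty fiber. A \emph{subarity} of $S$ is a summand of a restriction of $S$; this relation is transitive. The fibers of a summand inclusion are terminal or empty, so unital systems are closed under subarities.

For a set $X$ of arities, $B\perp X$ means that $B\perp S$ for all $S\in X$, and ${}^\perp X$ is the set of \emph{bricks} $B$ with $B\perp X$. For a set $Y$ of nonempty arities, $Y^\perp$ is the set of \emph{arities} $S$ with $B\perp S$ for all $B\in Y$. Thus the closed sets of $\Gamma_\cT$ are the sets $\Br(Y^\perp)$ with $Y$ a set of bricks, and the closure of $X$ is $\Br(({}^\perp X)^\perp)$.

\section{Bricks and orthogonality}
This section contains the structure theory. After preliminaries in Section~\ref{sec:prereq}, we show in Section~\ref{sec:detect} that bricks detect membership in a unital system. In Section~\ref{sec:sep} we show that they also witness non-membership, which gives Theorem~\ref{thm:A}. Sections~\ref{sec:indep} and~\ref{sec:fibers} deduce Theorem~\ref{thm:B} and Corollary~\ref{cor:C}. Unless stated otherwise, $\cT$ is atomic orbital. Its slices are then atomic orbital as well.

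\subsection{Prerequisites on atomic orbital categories}\label{sec:prereq}
\begin{lemma}\label{lem:basic}
Let $S$ and $T$ be $V$-sets.
\begin{enumerate}[label=(\alph*)]
\item Every map $*_V\to T$ is the inclusion of a fixed point. Hence a map out of a nonempty $V$-set is constant if and only if its image is a fixed point.
\item Every fiber of a map $S\to T$ is a subarity of $S$.
\item The set $\Hom_V(S,T)$ is finite. For a map $W\to U$ of orbits over $V$, precomposition $\Hom_V(U,T)\to\Hom_V(W,T)$ is injective.
\item An endomorphism of $S$ with image $S$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the map lands in an orbit $U$ of $T$. Then $U\to V$ is a split epimorphism, hence invertible.

For (b), an orbit $U\subset T$ defines a fixed point of $\Res_UT$ by (a). Its preimage in $\Res_US$ is a summand, and it is isomorphic to $S\times_TU=S_U$.

For (c), part (a) identifies the maps $U\to T$ over $V$ with the fixed points of $U\times_VT$. There are finitely many of these, and taking a product over the orbits of $S$ gives the first claim. Two distinct maps $U\to T$ give maps $W\to U\times_VT$ which land in different orbits. These have the same first coordinate, so their second coordinates differ.

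For (d), the endomorphism permutes the orbits, so some power of it preserves each orbit. It therefore suffices to treat an endomorphism $h$ of one orbit over $V$. By (c) we have $h^a=h^b$ for some $a<b$, and we may cancel to get $h^{b-a}=1$.
\end{proof}

The next lemma explains why Theorem~\ref{thm:B} has no atomicity hypothesis.

\begin{lemma}\label{lem:finite}
A finite orbital category is atomic and Artinian, and all of its endomorphisms are automorphisms of finite order.
\end{lemma}
\begin{proof}
Let $r\colon X\to Y$ have a section $s$, and suppose that $sr\ne1$. There are $2^n$ maps from $X$ to the $n$-fold product $X\times_Y\dots\times_YX$ with all coordinates in $\{1,sr\}$. They agree after precomposition with $s$, so they land in a single orbit. For large $n$ this contradicts finiteness. Thus the category is atomic.

Any endomorphism of $V$ has an idempotent power $e$. Since $ee=e$, the map $e$ is an endomorphism of the $V$-set $e\colon V\to V$. It is invertible by Lemma~\ref{lem:basic}(d), so $e=1$.

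Finally, an infinite sequence $\cdots\to V_1\to V_0$ has $V_i\simeq V_j$ for some $i<j$. Then $V_j\to V_i$ is invertible, so $V_{i+1}\to V_i$ is a split epimorphism and hence invertible.
\end{proof}

\subsection{Detection by bricks}\label{sec:detect}
\begin{lemma}\label{lem:bricks}
The bricks over $V$ are the following $V$-sets:
\begin{enumerate}
\item $*_V\sqcup U$, where $U$ is any orbit over $V$;
\item $U_1\sqcup\dots\sqcup U_r$, where $r\ge1$, the $U_i$ are nonterminal orbits over $V$, and there are no maps $U_i\to U_j$ over $V$ for $i\ne j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of an endomorphism of $*_V\sqcup U$ contains a fixed point, so it is that fixed point or everything. An endomorphism of a set of type (2) preserves every orbit. By Lemma~\ref{lem:basic}(d), both types are bricks.

Conversely, let $B$ be a brick. If $B=*_V\sqcup U\sqcup S$ with $U$ an orbit and $S$ nonempty, collapsing $S$ onto $*_V$ is neither constant nor invertible. If $B$ has no fixed point, it has no constant endomorphism. A map between two distinct orbits of $B$ would then extend by the identity to an endomorphism which is neither constant nor invertible.
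\end{proof}

We call the bricks of type (1) \emph{pointed}. The following refines the sparse generation argument of \cite[\S3.1]{Ste}.

\begin{proposition}\label{prop:detect}
An arity $S$ belongs to a unital system $I$ if and only if every brick which is a subarity of $S$ belongs to $I$. In particular, $I=\gen{\Br(I)}$.
\end{proposition}
\begin{proof}
Necessity is closure under subarities. For sufficiency, suppose first that $S=*_V\sqcup U_1\sqcup\dots\sqcup U_r$ with the $U_i$ orbits. We induct on $r$, the case $r=0$ being clear. Collapsing $U_1,\dots,U_{r-1}$ onto $*_V$ gives a map from $S$ to the brick $*_V\sqcup U_r\in I$. Its fibers are $*_V\sqcup U_1\sqcup\dots\sqcup U_{r-1}$ and $*_{U_r}$. These lie in $I$, so $S\in I$.

Now suppose that $S$ is nonempty and has no fixed point. Among the summands $C\subset S$ admitting a map $f\colon S\to C$, choose one with the fewest orbits. Every endomorphism of $C$ has image $C$, so it is invertible. Hence $C$ is a brick and lies in $I$. Moreover $f|_C$ is invertible, so $f$ has a section and every fiber of $f$ has a fixed point. The fibers are subarities of $S$, so they lie in $I$ by the first case. Thus $S\in I$.
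\end{proof}

\subsection{The separation theorem}\label{sec:sep}
For a $U$-set $B$ and a $V$-set $S$, the relation $B\perp S$ says that every commutative square from $B\to U$ to $S\to V$ has a diagonal filler $U\to S$.

\begin{lemma}\label{lem:perp}
If $Y$ is a set of nonempty arities, then $Y^\perp$ is a unital system. In particular, $B\perp X$ implies $B\perp\gen X$.
\end{lemma}
\begin{proof}
We may assume that $Y$ consists of one $U$-set $B$. The lifting property is stable under pullback and holds for $*_V$. It holds vacuously for $\emptyset_V$, because $B$ is nonempty.

Let $S\to T$ be a map of $V$-sets whose target and fibers lie in $Y^\perp$, and consider a square from $B\to U$ to $S\to V$. Since $B\perp T$, there is a filler $U\to T$, which lands in an orbit $U'$. We obtain a square from $B\to U$ to $S_{U'}\to U'$, and a filler for this square also fills the original one.
\end{proof}

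\begin{proposition}\label{prop:sep}
Let $I=\gen Y$. Assume that
\begin{enumerate}[label=(\roman*)]
\item $\cT$ is Artinian, or
\item $\cT$ has a terminal object and $Y$ is finite.
\end{enumerate}
Then every arity $S\notin I$ has a subarity $B$ which is a brick with $B\perp I$. Consequently $I=({}^\perp Y)^\perp$.
\end{proposition}
\begin{proof}
We construct subarities $S_i\to V_i$ of $S$ which do not lie in $I$, starting from $S_0=S$. Each is nonempty and nonterminal, as $I$ is unital. If $S_i\perp Y$, we stop. Otherwise there are a member $T_i\to Z_i$ of $Y$, a map $V_i\to Z_i$, and a nonconstant map
\[
f_i\colon S_i\longrightarrow\Res_{V_i}T_i.
\]
The target lies in $I$ and the source does not. So the target has an orbit $V_{i+1}$ whose fiber $S_{i+1}$ is not in $I$. This fiber is a subarity of $S_i$ by Lemma~\ref{lem:basic}(b).

Suppose that the process never stops. As objects of $\FF_\cT$, the $S_i$ form a decreasing sequence of nonempty summands. After discarding finitely many terms, they all equal one object $S_\infty$. Then $f_i$ has image $V_{i+1}$. Since $f_i$ is nonconstant, $V_{i+1}\to V_i$ is not invertible. Any orbit $W$ of $S_\infty$ is a cone over the sequence $(V_i)$, which contradicts (i).

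Under (ii), apply Lemma~\ref{lem:basic}(c) over the terminal object. There are only finitely many maps from $S_\infty$ to the members of $Y$. Hence there are $i<j$ for which $T_i\to Z_i$ and $T_j\to Z_j$ are the same member $T\to Z$, and $f_i$ and $f_j$ induce the same map $\phi\colon S_\infty\to T$. The map $\phi$ factors through $S_\infty\to V_{i+1}$, so it factors as
\[
S_\infty\longrightarrow V_j\xrightarrow{\ \psi\ }T.
\]
The composite of $\psi$ with $T\to Z$ agrees on $W$ with the chosen map $V_j\to Z$. These two maps are therefore equal, again by Lemma~\ref{lem:basic}(c). Thus $\psi$ is a diagonal filler and $f_j$ is constant, a contradiction.

So the process stops. By Lemma~\ref{lem:perp}, $S$ has a nonempty nonterminal subarity $B$ with $B\perp I$. Choose one with the fewest orbits, and let $e$ be a nonconstant endomorphism of $B$. Its image $B'$ is a nonempty nonterminal subarity of $S$. For any map $g\colon B'\to T$ with $T\in I$, the image of $g$ equals that of $ge$, which is a fixed point. Since $I$ is restriction-stable, this shows that $B'\perp I$. By minimality $B'=B$, so $e$ is invertible. Thus $B$ is a brick.

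Finally, $I\subset({}^\perp Y)^\perp$ by Lemma~\ref{lem:perp}. If $S\notin I$, the brick just constructed lies in ${}^\perp Y$, and its inclusion into a restriction of $S$ is nonconstant. Hence $S\notin({}^\perp Y)^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:detect}, $\Br$ is an embedding of posets. Its image contains every closed set by Lemma~\ref{lem:perp}. If $\cT$ is Artinian, Proposition~\ref{prop:sep}(i) shows that every $\Br(I)$ is closed.

It remains to identify the image in general. For a set $I$ of arities, let $I_V$ be its preimage among the arities of $\cT_{/V}$. Each instance of the axioms takes place over a single orbit, so $I$ is a unital system if and only if every $I_V$ is. By Proposition~\ref{prop:sep}(ii), the closure of a finite set $Y$ of bricks of $\cT_{/V}$ is $\Br\gen Y$. It follows that $\Br(I)$ is locally closed for every unital system $I$.

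Conversely, let $X$ be locally closed. Let $I$ consist of the arities all of whose brick subarities lie in $X$. The directed union of the $\gen Y$, over finite $Y\subset X_V$, is a unital system for $\cT_{/V}$ whose set of bricks is exactly $X_V$. By Proposition~\ref{prop:detect}, this union is $I_V$. Hence $I$ is a unital system with $\Br(I)=X$.
\end{proof}

Neither hypothesis in Theorem~\ref{thm:A} can be omitted.

\begin{example}
The category of finite-dimensional vector spaces over a field has pullbacks, so it is orbital, but it is not atomic. Let $I$ consist of the empty arities and the single surjections $U\to V$. Let $J$ consist of the terminal arities and all finite coproducts of noninjective surjections. These are unital systems with $I\subsetneq J$. Any two surjections onto $V$ admit maps to one another over $V$, so no member of $J-I$ is a brick or is sparse.
\end{example}

\begin{example}
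The chain $-\infty<\dots<-2<-1$ is atomic orbital but not Artinian. The empty and terminal arities, together with the orbits $a\to b$ with $a$ finite, form a unital system $I$. A brick with an arrow to $(-\infty\to-1)$ has the form $(-\infty\to b)$ with $b$ finite, and so it has an arrow to $(b-1\to b)\in I$. Thus $(-\infty\to-1)$ lies in the closure of $\Br(I)$ but not in $I$.
\end{example}

\subsection{Independent sets}\label{sec:indep}
Let $\cT$ be finite orbital. It has finitely many bricks by Lemma~\ref{lem:bricks}. By Lemma~\ref{lem:finite} and Proposition~\ref{prop:sep}, any two unital systems $K$ and $K'$ satisfy
\begin{equation}\label{eq:sep}
K\not\le K'\quad\Longrightarrow\quad\text{there is a brick $B\in K$ with $B\perp K'$.}
\end{equation}
Since $B\arr B$, such a brick never belongs to $K'$.

\begin{lemma}\label{lem:acyclic}
The bricks can be numbered $B_1,\dots,B_N$ so that $B_i\arr B_j$ implies $i\le j$.
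\end{lemma}
\begin{proof}
We must show that the bricks on a directed cycle are all isomorphic. The cycle lies over a cycle of maps of orbits. After traversing it several times, we may assume by Lemma~\ref{lem:finite} that these maps compose to the identity. Atomicity then shows, starting from the last map, that each is invertible. So we have a cycle of nonconstant maps between bricks over a single orbit $V$.

If one of these bricks has a fixed point, they all do. A nonconstant map between pointed bricks is bijective on orbits, so every composite around the cycle is invertible by Lemma~\ref{lem:basic}(d). If none has a fixed point, every composite around the cycle is a nonconstant endomorphism of a brick, and again it is invertible. In both cases each map of the cycle is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (1) is the case of (2) in which $I$ and $J$ are the least and greatest unital systems. For (2), let $Z=\Br(J)\cap{}^\perp I$ be the vertex set of $\Gamma[I,J]$.

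The map $K\mapsto Z\cap K$ is monotone on $[I,J]$, and it reflects the order by \eqref{eq:sep}. For $Y\subset Z$, the system $J\cap Y^\perp$ lies in $[I,J]$ and maps to the closed set determined by $Y$. Every $K\in[I,J]$ has this form, with $Y=Z\cap{}^\perp K$. Indeed $K\le J\cap Y^\perp$, and if the inclusion were strict, \eqref{eq:sep} would give a brick lying in both $Y$ and $Y^\perp$. Hence $[I,J]\simeq\cL(\Gamma[I,J])$.

Given $K\in[I,J]$, run through $B_N,\dots,B_1$ in that order. Select $B_i$ if it lies in $Z\cap K$ and $B_i\perp B_j$ for every $B_j$ already selected. The resulting set $A$ is independent by Lemma~\ref{lem:acyclic}, and $K'=I\vee\gen A$ is contained in $K$. If $K'\ne K$, then \eqref{eq:sep} gives a brick $B\in K$ with $B\perp K'$. This brick would have been selected, so $B\in K'$, which is impossible. Hence $K=I\vee\gen A$.

Next let $A\ne A'$ be independent subsets of $Z$. Let $B$ be the brick of largest index in their symmetric difference, say $B\in A-A'$. The members of $A'$ with larger index lie in $A$, so they receive no arrow from $B$. Those with smaller index receive none by Lemma~\ref{lem:acyclic}. Hence $B\perp I\vee\gen{A'}$, so $B$ lies in $I\vee\gen A$ but not in $I\vee\gen{A'}$. This proves (2).

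For (3), the system $\{B_{i+1},\dots,B_N\}^\perp$ has exactly the bricks $B_1,\dots,B_i$. These systems form a chain of length $N$, and no chain is longer because $\Br$ is an embedding. A finite lattice of length $N$ has at least $N$ join-irreducibles and at least $N$ meet-irreducibles. Every unital system is a join of systems $\gen B$ and a meet of systems $\{B\}^\perp$, so these are precisely the irreducibles.

For semidistributivity, note that if $L$ covers $M$, then $\Gamma[M,L]$ has exactly one vertex by (2). Suppose that $I\vee J=I\vee K=L$ and that $I\vee(J\wedge K)\le M$ for some $M$ covered by $L$. Neither $J$ nor $K$ is contained in $M$. By \eqref{eq:sep}, both contain the vertex of $\Gamma[M,L]$. That vertex then lies in $M$, which is impossible.

Dually, suppose that $I\wedge J=I\wedge K=M$ and that $L\le I\wedge(J\vee K)$ for some $L$ covering $M$. Then $L$ is contained in neither $J$ nor $K$. By \eqref{eq:sep}, the vertex $B$ of $\Gamma[M,L]$ satisfies $B\perp J$ and $B\perp K$. Hence $B\perp J\vee K$, contradicting $B\in L$.
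\end{proof}

\subsection{The fibers of the transfer-fold fibration}\label{sec:fibers}
Now let $\cT=\cO_G$. We first compute the right adjoint whose existence is shown in \cite[\S2.4]{Ste}.

\begin{proposition}\label{prop:adjoint}
The right adjoint of $\nabla\colon\Uni_G\to\mathrm{Fam}_G$ sends $\cF$ to the system $J_\cF$ of all $H$-sets $S$ such that $|S^K|\le1$ for every $K\le H$ outside $\cF$.
\end{proposition}
\begin{proof}
By \eqref{eq:marks} we have $J_\cF=\{2\cdot *_K\mid K\notin\cF\}^\perp$, so $J_\cF$ is a unital system. An arity lies outside $J_\cF$ exactly when it has a subarity $2\cdot *_K$ with $K\notin\cF$. Hence $I\le J_\cF$ if and only if $\nabla(I)\subset\cF$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $I_0$ be the unital system generated by the $H/K$ with $K\to H$ in $R$ and the $2\cdot *_H$ with $H\in\cF$. Let $I_1$ be the intersection of $J_\cF$ with the indexing system of $R$, which consists of the sets all of whose orbits are given by $R$. For a unital system $I$ we have
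\[
(\fR(I),\nabla(I))\ge(R,\cF)\iff I\ge I_0,\qquad (\fR(I),\nabla(I))\le(R,\cF)\iff I\le I_1.
\]
Thus the fiber is $[I_0,I_1]$. It is nonempty exactly when $H/K\in J_\cF$ for every $K\to H$ in $R$. This says that the common stabilizer of any two distinct points of $H/K$ lies in $\cF$, which is the stated criterion.

By Theorem~\ref{thm:B}(2), it remains to identify $\Gamma[I_0,I_1]$. Conditions (1) and (2) say that $B\in I_1$. Given these, condition (3) prevents $B$ from being an orbit. A brick over $H$ with at least two orbits satisfies $B\arr2\cdot *_L$ exactly when $H$ is subconjugate to $L$. So for $B\in I_1$, the relation $B\perp I_0$ is equivalent to (3) together with $H\notin\cF$.
\end{proof}

\section{Enumerative results}
We now count independent sets. After the example of $C_p$, we prove the three parts of Corollary~\ref{cor:D} in Sections~\ref{sec:cyclic}--\ref{sec:bounds}. We prove Theorem~\ref{thm:E} in Section~\ref{sec:nonunital}.

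\subsection{Warmup: groups of prime order}\label{sec:warm}
The group $C_p$ has four bricks:
\[
z=2\cdot *_e,\qquad t=C_p/e,\qquad u=*_{C_p}\sqcup C_p/e,\qquad f=2\cdot *_{C_p}.
\]
By \eqref{eq:marks}, $z$ has an arrow to every brick, and the other arrows between distinct bricks are $t\arr u\arr f$. The independent sets are $\emptyset$, the four singletons, and $\{t,f\}$. This recovers the six unital systems of \cite[\S3.2]{Ste}. The indexing systems are $\gen f$ and $\gen{t,f}$.

\subsection{Cyclic groups of prime power order}\label{sec:cyclic}
Identify the subgroups of $C_{p^n}$ with $0,\dots,n$. A transfer system is a partial order $\to$ contained in $\le$ such that $i\to j$ implies $i\to k$ for $i\le k\le j$. For a transfer system $R$, write $R_j=\{i<j\mid i\to j\}$.

By \cite{BBR}, the number of transfer systems on a chain with $m$ elements is the $m$th Catalan number. Let $\mathsf C$ be the generating series of these numbers. Then $y=x\mathsf C$ is the series in Corollary~\ref{cor:D}, and $\mathsf C(1-y)=1$.

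\begin{lemma}\label{lem:ballot}
The number of transfer systems on $\{0,\dots,m\}$ with $|R_m|=r$ is the coefficient of $x^m$ in $y^r\mathsf C$.
\end{lemma}
\begin{proof}
Removing $R_m$ cuts $\{0,\dots,m-1\}$ into $r+1$ possibly empty gaps, of total size $m-r$. Each element of $R_m$ transfers to everything above it. An element of a gap transfers only within that gap, since otherwise it would transfer to the next element of $R_m\cup\{m\}$, and hence to $m$. Conversely, arbitrary transfer systems on the gaps assemble by these rules into a transfer system. The generating series is therefore $x^r\mathsf C^{r+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}(1)]
We sum over the fold map family $\cF=\{0,\dots,m-1\}$. For $m=n+1$ the graphs $\Gamma(R,\cF)$ are empty, so there is one system for each transfer system. Together with the constant term, these contribute $\mathsf C$ to $W$.

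Let $m\le n$ and put $\ell=n+1-m$. By Corollary~\ref{cor:C}, the fiber over $(R,\cF)$ is nonempty exactly when every nonidentity transfer of $R$ has source less than $m$. Such an $R$ amounts to an arbitrary transfer system on $\{0,\dots,m\}$ together with a sequence
\[
R_m\supset R_{m+1}\supset\dots\supset R_n
\]
of initial segments of $R_m$. Indeed, the restriction axiom is equivalent to the nesting. If $i<k$ with $i\in R_m$ and $k\in R_j$, then $i\to k\to j$, so $R_j$ must be an initial segment. Conversely, if $i\to k$ and $k\in R_j\subset R_m$, then $i\in R_m$, so initial segments give transitivity.

The vertices of $\Gamma(R,\cF)$ are not orbits, so they have the form $P_{ij}=*\sqcup C_{p^j}/C_{p^i}$ with $j\ge m$. Conditions (1) and (2) of Corollary~\ref{cor:C} say that $i\in R_j$. Condition (3) is automatic, since $C_{p^j}$ fixes no point in a nonterminal orbit given by $R$. By \eqref{eq:marks}, $P_{ij}\arr P_{i'j'}$ if and only if $i\le i'$ and $j\le j'$. Hence the independent sets are the antichains of the Young diagram with row lengths $r_j=|R_j|$, for $m\le j\le n$. Antichains correspond to subdiagrams, say with row lengths $s_j$.

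Fix the restriction of $R$ to $\{0,\dots,m\}$, and let $r=|R_m|$. We have shown that the remaining choices are the arrays
\[
\begin{pmatrix}r_m&\cdots&r_n\\ s_m&\cdots&s_n\end{pmatrix}
\]
of nonnegative integers which decrease weakly along rows and columns and have $r_m=r$. By MacMahon's formula for plane partitions in a $2\times\ell\times r$ box \cite[\S7.21]{Sta}, there are $\Pi(\ell,r)$ such arrays with $r_m\le r$.

Put $\mathsf N=\sum_{\ell,r\ge0}\Pi(\ell,r)x^\ell y^r$ and $\Pi(\ell,-1)=0$. Using Lemma~\ref{lem:ballot} and $\Pi(0,r)=1$, we find
\[
W=\mathsf C+\mathsf C\sum_{\ell\ge1,\ r\ge0}\bigl(\Pi(\ell,r)-\Pi(\ell,r-1)\bigr)x^\ell y^r=\mathsf C(1-y)\mathsf N=\mathsf N.
\]
Lagrange inversion shows that the solution of $v=t(1+xv)(1+yv)$ is $v=\sum\Pi(\ell,r)x^\ell y^rt^{\ell+r+1}$. Setting $t=1$ gives the functional equation. Lagrange inversion applied to $y=x/(1-y)$ shows that the coefficient of $x^d$ in $y^r$ is $\frac rd\binom{2d-r-1}{d-1}$ for $1\le r\le d$. This gives the formula for $w_n$.
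\end{proof}

\subsection{Abelian groups with two prime factors}
Let $G$ be as in Corollary~\ref{cor:D}(2). Its subgroups are $e$, $G$, and the subgroups $A_1,\dots,A_k$ of prime order. Write $[k]=\{1,\dots,k\}$. The bricks over proper subgroups are $z$ and a copy $t_i\arr u_i\arr f_i$ of the path of Section~\ref{sec:warm} for each $A_i$. There are no arrows between different paths. The bricks over $G$ are
\[
Q_\emptyset=G/e,\qquad Q_\sigma=\coprod_{i\in\sigma}G/A_i\quad(\emptyset\ne\sigma\subset[k]),\qquad P_K=*_G\sqcup G/K\quad(K\le G).
\]
By \eqref{eq:marks}, the arrows among these are as follows:
\begin{itemize}
\item $Q_\sigma\arr Q_\tau$ for $\sigma\subset\tau$, and $P_K\arr P_L$ for $K\le L$;
\item $Q_\emptyset\arr P_K$ for $K\ne G$;
\item $Q_\sigma\arr P_{A_i}$ for $i\in\sigma$, and $Q_\sigma\arr P_G$ for $|\sigma|\ge2$.
\end{itemize}
The same formula gives the vertices of the $i$th path which are \emph{not} adjacent to a given brick over $G$:
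\[
\begin{array}{l|c}
\text{brick over }G&\text{nonadjacent vertices}\\\hline
Q_\sigma\text{ with }i\notin\sigma&u_i,\ f_i\\
P_e,\text{ or }P_{A_j}\text{ with }j\ne i&f_i\\
Q_{\{i\}},\ P_{A_i},\ P_G&t_i\\
Q_\sigma\text{ with }i\in\sigma,\ |\sigma|\ge2&\text{none}
\end{array}
\]

\begin{proof}[Proof of Corollary~\ref{cor:D}(2)]
Let $\cA$ range over the antichains of nonempty subsets of $[k]$, including the empty antichain, and let $a(\cA)=k-|\bigcup\cA|$. Expanding $3=1+2$ gives
\[
D:=\sum_\cA3^{a(\cA)}=\sum_\cA\ \sum_{\bigcup\cA\subset E\subset[k]}2^{k-|E|}=\sum_{j=0}^k\binom kj2^{k-j}(M_j-1).
\]
The only independent set containing $z$ is $\{z\}$. We sort the others by their pointed bricks over $G$, and we use the table to count extensions over the $k$ paths.

\emph{No pointed brick over $G$.} With no $Q_\sigma$ there are $5^k$ extensions, and with $Q_\emptyset$ there are $3^k$. A nonempty $\cA$ has $3^{a(\cA)}$ extensions, except that $\cA=\{\{i\}\}$ has twice that many. The total is $5^k+D+k3^{k-1}$.

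\emph{The bricks $P_{A_i}$ for $i$ in a nonempty set $\beta$, or the brick $P_e$.} We record the latter as $\beta=\emptyset$. The $Q_\sigma$ that occur form an antichain $\cA$ with $\bigcup\cA$ disjoint from $\beta$. There are $2^{a(\cA)-|\beta|}$ extensions, except that there are twice as many when $\cA$ is empty and $|\beta|=1$. Summing first over $\beta$ and then over $\cA$ gives $D+k2^{k-1}$.

\emph{The brick $P_G$.} With no $Q_\sigma$ there are $2^k$ extensions, and with $Q_\emptyset$ there is one. Otherwise the $\sigma$ that occur are singletons. There are two extensions if only one occurs, and one extension if several do. The total is $2^k+1+2k+(2^k-1-k)=2^{k+1}+k$.

Adding these contributions proves the formula.
\end{proof}

For $k=p+1$, the last contribution equals the number of transfer systems for $C_p\times C_p$ found in \cite{Bao}.

\subsection{Bounds for arbitrary finite groups}\label{sec:bounds}
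\begin{proof}[Proof of Corollary~\ref{cor:D}(3)]
The upper bound is immediate from Theorem~\ref{thm:B}. For the lower bound, we label a brick $B$ over $H$ by $|H|$, by its type in Example~\ref{ex:group}, and by one further number. For $B=*_H\sqcup H/K$ this number is $|K|$. Otherwise it is the size of the family $\{K\le H\mid B^K\ne\emptyset\}$. There are at most $2s^2$ labels.

Suppose that $B\arr B'$ and that the labels agree. After conjugating, there is a nonconstant map $B\to B'$ of $H$-sets. In the pointed case $K$ is subconjugate to $K'$ and has the same order, so $B\simeq B'$. In the other case the family of $B$ is contained in that of $B'$, so the two families are equal. Their maximal members are the stabilizers of the bricks, so again $B\simeq B'$. Thus the bricks with a given label form an independent set. One such set has at least $N/(2s^2)$ elements, and all of its subsets are independent.

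For a cyclic group of squarefree order with $n$ prime factors, $s=2^n$ and $M_n-2\le N\le3^n+2^nM_n$. Hence $\log_2\log_2|\Uni_G|=\log_2M_n+O(n)$. Kleitman's theorem \cite{Kle} states that $\log_2M_n\sim\binom n{\lfloor n/2\rfloor}$, which finishes the proof.
\end{proof}

\subsection{Weak indexing systems without units}\label{sec:nonunital}
Given a map of $L$-sets $S\to T$ and a subgroup $K\le L$, write $S_t$ for the preimage of $t\in T$. Counting fixed points gives
\begin{equation}\label{eq:fixed}
|S^K|-1=\bigl(|T^K|-1\bigr)+\sum_{t\in T^K}\bigl(|S_t^K|-1\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
There are countably many arities. So there are at most $2^{\aleph_0}$ weak indexing systems, and at most countably many are finitely generated.

In case (1), the systems in question are the unital systems for the orbit category of $\cU$. Each is generated by its bricks and the sets $\emptyset_H$, all of which come from a finite list.

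In case (2), let $I$ be one of the systems. Its part over $\cU$ is finitely generated by (1). Let $H\in\cC-\cU$, so that every proper subgroup of $H$ lies in $\cU$. Write an $H$-set $S\in I$ as $a\cdot *_H\sqcup S'$, where $S'$ has no fixed point. As in the proof of Proposition~\ref{prop:detect}, there is a map from $S'$ to a summand $C\subset S'$ which is empty or a brick.

We may delete nonfixed orbits of $S$ without leaving $I$, because their stabilizers lie in $\cU$. Thus $a\cdot *_H\sqcup C$ and $a\cdot *_H$ lie in $I$, and $a\ge1$ because $H\notin\cU$. The fibers of $S\to a\cdot *_H\sqcup C$ are terminal or are subarities of $S$ over $\cU$, so they lie in $I$. Hence $I$ is generated by its part over $\cU$ and its members of the form $a\cdot *_H\sqcup C$.

There are finitely many pairs $(H,C)$. If only $a=1$ occurs over $H$, there are finitely many such generators over $H$. Otherwise $(d+1)\cdot *_H\in I$ for some $d\ge1$, and substituting this set at a fixed point raises $a$ by $d$. It then suffices to keep $(d+1)\cdot *_H$ and, for each $C$, the least $a$ that occurs in each residue class modulo $d$. So $I$ is finitely generated.

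To produce infinitely many systems in case (2), fix $d\ge1$. Take all $L$-sets for $L\in\cU$, and for $L\in\cC-\cU$ take the $L$-sets with $|S^L|\in1+d\NN$. By \eqref{eq:fixed} this is a weak indexing system, and it determines $d$.

In case (3), choose $K<H$ in $\cC-\cU$ and a real number $\alpha>1$. Let $I_\alpha$ contain all $L$-sets for $L\in\cU$. For $L\in\cC-\cU$, let it contain the $L$-sets $S$ such that $S^L\ne\emptyset$ and
\[
|S^{K^g}|-1\ge\alpha\bigl(|S^{H^g}|-1\bigr)\qquad\text{whenever }H^g\le L.
\]
This collection is stable under restriction and conjugation, and it has the required color and unit families.

Suppose that $L\in\cC-\cU$ and that the target and fibers of a map of $L$-sets $S\to T$ lie in $I_\alpha$. Then $S^L\ne\emptyset$. Let $H^g\le L$. For $t\in T^{K^g}$, the stabilizer of $t$ lies outside $\cU$, so $|S_t^{K^g}|\ge1$. In \eqref{eq:fixed} for $K^g$, we may therefore discard the terms with $t\notin T^{H^g}$ to obtain
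\[
|S^{K^g}|-1\ge\alpha\bigl(|T^{H^g}|-1\bigr)+\alpha\sum_{t\in T^{H^g}}\bigl(|S_t^{H^g}|-1\bigr)=\alpha\bigl(|S^{H^g}|-1\bigr).
\]
Thus $I_\alpha$ is a weak indexing system.

Finally, let $Q=\coprod_{J<H}H/J$, and let $q\ge1$ be the least value of $|Q^{K^g}|$ over $g\in N_G(H)$. For $a\ge1$ and $b\ge0$, the $H$-set $(a+1)\cdot *_H\sqcup b\cdot Q$ lies in $I_\alpha$ if and only if $\alpha\le1+bq/a$. These thresholds are dense in $(1,\infty)$, so the systems $I_\alpha$ are pairwise distinct.
\end{proof}

\subsection{Questions and future directions}
Luo and Rognerud show that the lattice of $G$-transfer systems is congruence uniform \cite{LR}, which suggests the first question below. The second concerns the gap left by Theorem~\ref{thm:E}.

\begin{question}
Is $\Uni_G$ congruence uniform, and can its congruences be read off from the brick graph?
\end{question}

\begin{question}
Is there a parametrization of the systems in Theorem~\ref{thm:E}(2) by independent sets decorated with submonoids of $\NN$ and their ideals?
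\end{question}

\end{document}
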